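# A short construction of subcritical Euclidean fermionic field theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Vecchi, Fresta and Gubinelli constructed weakly coupled subcritical fermionic field theories by solving a forward-backward stochastic differential equation (FBSDE). We give a short, self-contained proof of their main theorems. A Grassmann polynomial is measured by its largest operator norm on anticommuting fields of a given size. In this norm Gaussian convolution is bounded uniformly in the degree, and the exact Polchinski equation is dominated by the Catalan recursion. The removal of the cutoffs and the correlation bounds follow from this one estimate by the Schwarz lemma.

**Keywords:** stochastic quantisation, Polchinski equation, Grassmann measures

**A.M.S. subject classification:** 60H30, 81T16

# 1 Introduction

Let $\mathcal M$ be the CAR algebra over $L^2(\mathbb R^+\times\mathbb R^d;\mathbb C^4)$ and $\omega$ its Fock vacuum state. Consider a Grassmann Gaussian field $\psi$ with components $a\in\{\uparrow,\downarrow\}\times\{\pm\}$ and covariance
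$$\omega(\psi_{x,a}\psi_{y,b})=J_{ab}\,(1-\Delta)^{\gamma-d/2}(x,y),\qquad 0<\gamma<\min\{d/4,1\}.$$
Here $J_{(\sigma,-),(\sigma,+)}=-J_{(\sigma,+),(\sigma,-)}=1$, and the other entries vanish. The problem is to perturb the law of $\psi$ by a local quartic interaction.

For $L\in\mathbb N$ and $\varepsilon\in2^{-\mathbb N}$, let $\Lambda=(\varepsilon\mathbb Z/L\mathbb Z)^d\subset\mathbb T_L^d=(\mathbb R/L\mathbb Z)^d$ and $\int_\Lambda dx=\varepsilon^d\sum_{x\in\Lambda}$. With $(\psi_x)^2=\sum_\sigma\psi_{x,(\sigma,+)}\psi_{x,(\sigma,-)}$, the regularised potential and measure are
$$V(\psi)=\int_\Lambda\Big[\frac\lambda4\big((\psi_x)^2\big)^2+\mu\,(\psi_x)^2\Big]dx,\qquad \omega^{L,\varepsilon}(P)=\frac{\omega\big(P(X_\infty)e^{V(X_\infty)}\big)}{\omega\big(e^{V(X_\infty)}\big)}.\tag{1.1}$$
The process $(X_t)_{t\ge0}$ is the scale decomposition of the regularised free field used in [DFG25], which we recall in Section 3.1. Its covariance is $J\int_0^tg_s\,ds$, where $g_s$ lives on the length scale $2^{-s}$. Fields on the torus are regarded as periodic fields on $\mathbb R^d$.

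## 1.1 Methodology and main results

Write $(g*Y)_x=\int_\Lambda g(x-y)Y_y\,dy$, and let $\omega_s$ be the conditional expectation at scale $s$. In components, the FBSDE of [DFG25] is
$$\Psi_t=X_t+\int_0^tg_s*\omega_s\big(F_\infty(\Psi_\infty)\big)\,ds,\qquad F_{\infty,x}(\psi)=\frac\lambda2(\psi_x)^2\psi_x+\mu\psi_x.\tag{1.2}$$
(The drift is written there as $-\dot G_s\,\omega_s(\mathrm DV)$. Its sign is fixed by the requirement that $\Psi_\infty$ have the law (1.1).) A solution is an adapted process satisfying (1.2) whose components all anticommute.

Let $\varrho_\eta(x)=(1+|x|^2)^{-\eta/2}$ and $\|f\|_{B^s_{p,q,\eta}}=\|\varrho_\eta f\|_{B^s_{p,q}}$. We combine the two topologies of [DFG25] into
$$|||\Psi|||_{\theta,\eta}=\sup_{t,x,a}\varrho_\eta(x)\,2^{-(\gamma+\theta)t}\|\Psi_{t,x,a}\|+\|\Psi_\infty\|_{B^{-\gamma-\theta}_{\infty,\infty,\eta}}.$$

**Theorem 1.1.** *There are $\lambda_0,\theta_0>0$, depending on $d$ and $\gamma$, and real polynomials $\mu^\varepsilon$, independent of $L$, with the following properties. If $|\lambda|\le\lambda_0$ and $\mu=\mu^\varepsilon(\lambda)$, then (1.2) has a unique solution $\Psi^{L,\varepsilon}$. For $L'\ge L$, $\varepsilon'\le\varepsilon$, $0<\theta\le\theta_0$ and $0<\eta\le d$,*
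$$|||\Psi^{L,\varepsilon}|||_{0,0}\lesssim1,\qquad|||\Psi^{L,\varepsilon}-\Psi^{L',\varepsilon'}|||_{\theta,\eta}\lesssim\varepsilon^\theta+L^{-\eta}\mathbf 1_{L'>L}.$$
*In particular, $\Psi^{L,\varepsilon}$ converges to a limit $\Psi$ at the rate $\varepsilon^\theta+L^{-\eta}$.*

Let $\mathcal A$ be the algebra of polynomials in the $\psi(f)$ with $f\in\bigcup_{\theta,\eta>0}B^{\gamma+\theta}_{1,1,-\eta}$.

**Theorem 1.2.** *In the setting of Theorem 1.1, $\omega^{L,\varepsilon}$ is well defined and is the law of $\Psi_\infty^{L,\varepsilon}$. It converges on $\mathcal A$ to the law $\omega^V$ of $\Psi_\infty$. Moreover:*

1. *Let $f_1,\dots,f_n$ be test functions as above, and let $R$ be the distance between $\bigcup_{i\le l}\operatorname{supp}f_i$ and $\bigcup_{i>l}\operatorname{supp}f_i$. With $C=C(d,\gamma)$,*
$$\Big|\operatorname{Cov}_{\omega^V}\Big(\prod_{i\le l}\psi(f_i);\prod_{i>l}\psi(f_i)\Big)\Big|\le2^{-R/48}\prod_{i=1}^n\big(C\|f_i\|_{B^\gamma_{1,1}}\big).$$

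2. *Let $f\in C_c^\infty(\mathbb R^d)$ and $f_x^\delta=\delta^{-d}f((\cdot-x)/\delta)$. For all $x,y$, all components $a,b$ and all $\delta>0$,*
$$\big|(\omega^V-\omega)\big(\psi_a(f_x^\delta)\psi_b(f_y^\delta)\big)\big|\lesssim_f|\lambda|\,(\delta\vee|x-y|)^{-2\gamma}.$$

**Remark 1.3.** These statements contain Theorems 1.1 and 1.3 of [DFG25]. They also give the endpoint regularity $B^{-\gamma}_{\infty,\infty}$, and uniqueness holds without an a priori bound on the solution.

The proof rests on two observations.

The first is that the *squares* of the operator norms of independent Grassmann variables are subadditive (Lemma 2.2). Adding the noise of the scales $[t,s]$ therefore maps the unit ball of fields at scale $t$ into the unit ball at scale $s$. For suprema over these balls, all but finitely many orders of the flow equation are estimated in two lines.

The second is that the resulting bound holds for complex covariances and for an open set of exponents $\gamma$. Two models that we wish to compare can thus be placed in one bounded holomorphic family. The Schwarz lemma then gives rates of convergence and spatial decay, with no further estimate on the flow.

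## 1.2 Comparison with the literature

**Stochastic quantisation.** The model and the results are due to De Vecchi, Fresta and Gubinelli [DFG25], who build on [OS73, ABDG22]. They solve a truncated flow in spaces of kernels with derivative labels and Steiner-tree weights, and then a coupled system for the field and a remainder. Variants of that analysis treat the two limits, the clustering and the two-point function.

Here the kernel spaces, the truncation, the coupled system and the repeated estimates all disappear. From [DFG25] we keep the identification of the law by Itô's formula and the choice $P=e^{-V}$ that shows the partition function is non-zero. Both are proved below.

Our argument also covers three points that need more care than they receive in the arXiv version of that paper:

- Its Remark 3.21 replaces a lattice sum by an integral, although aliasing can occur.
- Its Lemma 3.22 uses the infinite-volume covariance in the Itô term of a periodic noise.
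- The bound on $\dot G_s\Delta_j$ in the proof of its Corollary 4.25 fails for $s\gg j$.

**The continuous renormalisation group.** The flow equation and its mixed boundary conditions come from [Pol84]. The usual fermionic constructions combine determinant bounds with tree or cluster expansions [GK85, Les87, GMR21], and the second-order Taylor subtraction below is standard there.

The obstacle to a direct treatment of the flow is that Gram constants behave like square roots of scale increments; see [SW00, KMS24]. Duch [Duc24] overcame it with a norm built from the operator-valued fields of [DFG25], and constructed the critical Gross–Neveu model, a harder problem than ours. His work is the closest in method, and the use of operator norms for the exact flow is his. Obernolte and Salmhofer [ObS26] expand the integrated flow in binary trees for regular covariances, using combinatorial estimates on leaf trees. We are not aware of an earlier use of Lemma 2.2, which makes such estimates unnecessary.

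**Analyticity and locality.** Deducing decay from bounded analyticity and the locality of Taylor coefficients goes back to Lebowitz and Penrose [LP68]; see also [Reg21].

**Structure of the paper.** Section 2 contains the basic operator inequality. Section 3 defines the model, the flow and the counterterm. Section 4 bounds the flow and proves the theorems.

# 2 Grassmann stochastic analysis

We first list the background facts that we use, and then bound Gaussian convolution.

## 2.1 Grassmann probability

Let $\mathbf a^*,\mathbf a$ be the creation and annihilation operators. For $S\subset\mathbb R^+\times\mathbb R^d$, let $\mathcal M(S)$ be the $C^*$-algebra generated by the $\mathbf a(h)$ with $h$ supported in $S$. The filtration is $\mathcal M_t=\mathcal M([0,t]\times\mathbb R^d)$. The following are standard properties of Fock space [BR97, OS73].

**(F1)** The white noise $\xi(h_+\oplus h_-)=\mathbf a^*(h_+\oplus-h_-)+\mathbf a(\bar h_-\oplus\bar h_+)$ is linear in $h$, and $\|\xi(h)\|\le2\|h\|_{L^2}$. The $\xi(h)$ anticommute and obey Wick's rule, with $\omega(\xi(h)\xi(h'))=\int h\cdot Jh'$.

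**(F2)** If $S\cap S'=\emptyset$, $A\in\mathcal M(S)$ and $A'\in\mathcal M(S')$, then $\omega(AA')=\omega(A)\omega(A')$. If $A$ and $A'$ are both odd, they anticommute.

**(F3)** The map $\omega_t:\mathcal M\to\mathcal M_t$ takes the vacuum expectation in the modes after $t$. It is contractive and $\mathcal M_t$-linear on both sides, and it has the tower property. On normal-ordered monomials it restricts every argument to $[0,t]$. Hence $t\mapsto\omega_t(A)$ is norm continuous.

We also use three standard facts on Besov spaces [ET96]. The space $B^{-s}_{\infty,\infty,\eta}$ is dual to $B^s_{1,1,-\eta}$. The space $C_c^\infty$ is dense in $B^s_{1,1}$. For $|s|<1$, multiplication by $h$ has norm $\lesssim\|h\|_{C^1}$ on $B^s_{1,1}$ and on $B^s_{\infty,\infty}$. The bounds for $B^s_{\infty,\infty}$ extend to $\mathcal M$-valued distributions by applying linear functionals.

## 2.2 Gaussian convolution

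A *polynomial* is an element of the Grassmann algebra generated by symbols $\psi_i$, where $i=(x,a)$ and $x\in\mathbb T^d_L$. Let $\mathrm D_i$ be the left derivative in $\psi_i$. For a smooth even $H:\mathbb T_L^d\to\mathbb C$, put $H_{(x,a),(y,b)}=J_{ab}H(x-y)$ and
$$\mathsf L_H=\frac12\sum_{i,j}H_{ij}\mathrm D_j\mathrm D_i,\qquad E_H=e^{\mathsf L_H},\qquad[H]_k=4L^{-d}\sum_{p\in2\pi\mathbb Z^d/L}|p|^{2k}|\hat H(p)|.$$
By Wick's rule, $E_HP(\psi)$ is the average of $P(\psi+Y)$ over a Gaussian field $Y$ with covariance $H_{ij}$. The Leibniz rule gives
$$\mathsf L_H(PP')=(\mathsf L_HP)P'+P\,\mathsf L_HP'\mp\sum_{i,j}H_{ij}\,\mathrm D_iP\,\mathrm D_jP',\tag{2.1}$$
with the upper sign for even $P$ and the lower sign for odd $P$.

We identify $\mathbb T_L^d$ with the box $(-L/2,L/2]^d$, and write $e_a$ for the basis vectors of $\mathbb C^4$.

**Definition 2.1.** *A test field is a $C^2$ map $\varphi:\mathbb T_L^d\to\mathcal B(\mathcal K)^4$, for any separable Hilbert space $\mathcal K$, such that $\varphi_i\varphi_j+\varphi_j\varphi_i=0$ for all $i,j$.*

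**Lemma 2.2.** *(Pythagoras inequality). For every $H$ and every test field $\varphi$, there is a test field $\varphi'$ such that, for all polynomials $P$ and all $|\alpha|\le2$,*
$$\|(E_HP)(\varphi)\|\le\|P(\varphi')\|,\qquad\|\partial^\alpha\varphi_i'\|^2\le\|\partial^\alpha\varphi_i\|^2+[H]_{|\alpha|}.$$

**Proof.** Choose an even function $h$ on the torus with $\hat h^2=\hat H$. The field $Y_{x,a}=\xi(\mathbf 1_{[0,1]\times\mathbb T_L^d}\,h(x-\cdot)e_a)$ has covariance $H_{ij}$, and $\|\partial^\alpha Y_i\|^2\le[H]_{|\alpha|}$ by Plancherel's theorem. Let $\Xi$ be the parity operator on Fock space, and set
$$\varphi'=\varphi\otimes\Xi+1\otimes Y.$$
This is a test field. Since $\Xi$ fixes the vacuum $\Omega$, the compression of $P(\varphi')$ to $\mathcal K\otimes\Omega$ is $(E_HP)(\varphi)$. This proves the first bound.

Write $\{A,B\}=AB+BA$. If $A^2=0$, the positive operators $A^*A$ and $AA^*$ have product zero, so $\|A\|^2=\|\{A,A^*\}\|$. This applies to $A=\partial^\alpha\varphi_i$, to $B=\partial^\alpha Y_i$ and to $A'=A\otimes\Xi+1\otimes B$. As $\Xi$ anticommutes with $B$ and $B^*$,
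$$\{A',A'^*\}=\{A,A^*\}\otimes1+1\otimes\{B,B^*\}.$$
Taking norms gives the second bound. □

# 3 The FBSDE and the flow equation

In this section the cutoffs are fixed. We describe the scale decompositions that we allow, derive the flow and choose the counterterm.

## 3.1 Scale decompositions

Write $N_t=2^t$, and fix an integer $m\geq1$ such that
$$0<\gamma<1,\qquad4\gamma(1+1/m)<d.\tag{3.1}$$
Fix also a smooth radial $\chi$ with $\chi=1$ for $|x|\le1/2$ and $\chi=0$ for $|x|\ge1$. Kernels on $\mathbb R^d$ are tacitly periodised when used on the torus.

**Definition 3.1.** *A family $(c_t)_{t\ge0}$ of even complex functions on $\mathbb R^d$, piecewise continuous in $t$, is $\gamma$-admissible if $c_t=0$ for $N_t>2/\varepsilon$ and*
$$c_t(x)=N_t^{\gamma+d/2}k_t(N_tx),$$
*with profiles $k_t$ in a bounded subset of $\mathcal S(\mathbb R^d)$. We then set*
$$X_{t,x,a}=\xi\big((s,y)\mapsto\mathbf 1_{[0,t]\times\mathbb T_L^d}(s,y)\,c_s(x-y)e_a\big),$$
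$$\hat g_t=\hat c_t^{\,2},\qquad G_{t,s}=\int_t^sg_u\,du,\qquad E_{t,s}=E_{G_{t,s}}.$$

Unless stated otherwise, constants depend only on $d,\gamma,m$ and the bounded set of profiles. Riemann sums of Schwartz functions with bounded mesh are bounded, so
$$\sup_x\int_\Lambda|\partial^\alpha g_t(x-y)|\,dy\lesssim N_t^{2\gamma-d+|\alpha|},\qquad[g_t]_k\lesssim N_t^{2\gamma+2k},\qquad|\alpha|,k\le2.\tag{3.2}$$

We now recall the decomposition of [DFG25, Section 3.3]. With $\beta=d/2-\gamma$, let
$$\hat{\mathsf c}_t(p)^2=\frac1{\Gamma(\beta)}\begin{cases}\int_{1/4}^\infty r^{\beta-1}e^{-r(1+p^2)}dr,&t<1,\\ (\log4)\,N_t^{-2\beta}e^{-(1+p^2)/N_t^2},&t\ge1,\end{cases}\qquad\hat c_t^\varepsilon(p)=\sigma_\varepsilon(t)\,\phi(\varepsilon p)\,\hat{\mathsf c}_t(p),$$
where $\hat{\mathsf c}_t>0$. The scale cutoff $\sigma_\varepsilon$ is piecewise continuous and uniformly bounded, equals $1$ for $N_t\le1/\varepsilon$, and vanishes for $N_t>2/\varepsilon$. The momentum cutoff $\phi$ is smooth, real and radial, equals $1$ for $|p|\le1$, and vanishes for $|p|\ge2$.

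The Gevrey cutoff of [DFG25] is $\phi^2$. Smoothness of its square root is implicit in Remark 3.25 there, and we need no Gevrey condition. Since $2/\varepsilon<\pi/\varepsilon$, the fields built from $c^\varepsilon$ are the Fourier interpolations of their lattice values.

The profiles $\mathsf k_t$ of $\mathsf c_t$ are bounded in $\mathcal S$. For $t\ge1$ they are Gaussian. For $t<1$, $\hat{\mathsf c}_t^2$ is $e^{-p^2/4}$ times a function that has bounded derivatives and is $\gtrsim(1+p^2)^{-1}$. Hence $c^\varepsilon$ is admissible uniformly in $\varepsilon$, and its profiles satisfy
$$k_t^\varepsilon-\mathsf k_t=O(1\wedge\varepsilon N_t)\quad\text{in every Schwartz seminorm.}\tag{3.3}$$
Both statements remain true if $\phi$ is replaced by $\phi(2\,\cdot)$ or by $1$.

## 3.2 The flow and the counterterm

**Lemma 3.2.** *(Itô's formula). Let $\Psi_t=X_t+\int_0^tb_s\,ds$ be adapted with anticommuting components, where $b$ is bounded and piecewise continuous. Let $P_t$ be a polynomial in a fixed finite set of variables, Lipschitz in $t$. Then, for $t\le t'$,*
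$$\omega_t(P_{t'}(\Psi_{t'}))-P_t(\Psi_t)=\int_t^{t'}\omega_t\Big(\big((\partial_s+\mathsf L_{g_s})P_s\big)(\Psi_s)+\sum_ib_{s,i}\,(\mathrm D_iP_s)(\Psi_s)\Big)ds.$$

**Proof.** Here constants may depend on all the data. By (F1), the increment $\delta=\Psi_{s+h}-\Psi_s$ is $O(h^{1/2})$ in norm. Taylor's formula gives
$$P_{s+h}(\Psi_{s+h})=P_{s+h}(\Psi_s)+\sum_i\delta_i(\mathrm D_iP_s)(\Psi_s)+\frac12\sum_{i,j}\delta_i\delta_j(\mathrm D_j\mathrm D_iP_s)(\Psi_s)+O(h^{3/2}).$$
Under $\omega_s$, the increment of $X$ is centred with covariance $JG_{s,s+h}$. So the claim holds on $[s,s+h]$ up to $O(h^{3/2})$. Sum over a partition and let its mesh tend to zero. □

We take $\mu=\sum_{n=1}^m\mu_n\lambda^n$ and set $\mu_n=0$ for $n>m$. For $\lambda$ in a neighbourhood of $0$ that depends on the cutoffs, $U_t=E_{t,\infty}e^V$ is invertible for all $t$. Define
$$\langle P\rangle_t=U_t^{-1}E_{t,\infty}(e^VP),\qquad F_{t,x}=\langle F_{\infty,x}\rangle_t\quad(x\in\Lambda).$$
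Since $F_{\infty,x,a}=\varepsilon^{-d}\sum_bJ_{ab}\mathrm D_{x,b}V$, we have $\sum_j(g_t)_{ij}\mathrm D_jU_t=U_t\,(g_t*F_t)_i$. The operator $\partial_t+\mathsf L_{g_t}$ annihilates both $U_t$ and $U_t\langle P\rangle_t$. Hence (2.1) yields
$$(\partial_t+\mathcal L_t)\langle P\rangle_t=0,\qquad\mathcal L_t=\mathsf L_{g_t}+\sum_i(g_t*F_t)_i\,\mathrm D_i.\tag{3.4}$$

The case $P=F_\infty$ is Polchinski's equation $(\partial_t+\mathcal L_t)F_t=0$. For the coefficients of $F_t=\sum_{n\ge1}\lambda^nF_t^n$, it reads
$$F_{t,x}^1=\tfrac12(\psi_x)^2\psi_x+\big(\mu_1-\tfrac12G_{t,\infty}(0)\big)\psi_x\tag{3.5}$$
and, for $n\ge2$,
$$F_t^n=\mu_n\psi+\int_t^\infty E_{t,s}W_s^n\,ds,\qquad W_s^n=\sum_{l=1}^{n-1}\sum_i(g_s*F_s^l)_i\,\mathrm D_iF_s^{n-l}.\tag{3.6}$$
Thus $F^n$ and $W^n$ are odd, of degree at most $2n+1$.

**Remark 3.3.** Two qualitative facts follow from (3.5) and (3.6) by induction.

*(Symmetry).* All the operations commute with lattice translations, with $x\mapsto-x$, and with the symplectic group of $J$, which acts irreducibly on $\mathbb C^4$. So the linear parts of $F_{t,x}^n$ and of $E_HW^n_{t,x}$ have the form $\sum_yq(x-y)\psi_y$, with $q$ scalar and even.

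*(Connectedness).* Each of $\lambda^nF^n_{t,x}$ and $\lambda^nW^n_{t,x}$ is a finite sum over connected graphs with at most $n$ vertices, with coefficients that do not involve $L$. One vertex is $x$ and the others are integrated over $\Lambda$. A vertex $y$ carries a factor $\lambda$ or $\mu_l\lambda^l$, and a monomial in $\psi_y$. An edge carries $g_s(y-y')$, with $s$ integrated over scales $\ge t$. We use this only to locate supports; no graph is estimated or counted.

**Definition 3.4.** *Choose $\mu_1,\dots,\mu_m$ successively so that, for $L=1$, the linear part of $F_0^n$ vanishes on constant fields. The same $\mu$ is used for every $L$. For $c=c^\varepsilon$, this defines the real polynomial $\mu^\varepsilon$.*

For $L=1$ and a constant field $\varphi$, translation invariance gives $F_{0,x}(\varphi)=\langle\int_\Lambda F_{\infty,y}\,dy\rangle_0(\varphi)$. Hence $\mu$ depends on $c$ only through $G_{0,\infty}$. It depends on the mesh only through the values of $V$ and $\int_\Lambda F_\infty$ on the fields $\varphi+X_\infty$.

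# 4 Solution in the subcritical regime

Sections 4.1 and 4.2 bound the flow for any admissible kernel, and Section 4.3 solves the FBSDE. Sections 4.4 and 4.5 apply these results to holomorphic families of kernels.

## 4.1 Norms on Grassmann polynomials

By (3.2) and $\gamma>0$, we can fix $K$ such that
$$[g_t]_k\le\tfrac14K^2\,\partial_tN_t^{2\gamma+2k},\qquad k=0,1,2.\tag{4.1}$$

**Definition 4.1.** *For a test field $\varphi$ and an odd polynomial $P$, let*
$$|\varphi|_t=K^{-1}\sup_{i,\,|\alpha|\le2}N_t^{-\gamma-|\alpha|}\|\partial^\alpha\varphi_i\|,\qquad\|P\|_t=N_t^{-\gamma}\sup_{|\varphi|_t\le1}\|P(\varphi)\|.$$
*For a family such as $(F_{t,x,a})_{x,a}$, we take the maximum over its members.*

This is a norm, because creation operators represent a finitely generated Grassmann algebra faithfully. By (3.2),
$$|g_t*Y|_t\lesssim N_t^{\gamma-d}\max_i\|Y_i\|.\tag{4.2}$$

**Lemma 4.2.** *Let $P$ be odd of degree at most $q$, and let $t\le s$.*

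1. *$\|E_{t,s}P\|_t\le2\|P\|_s$.*
2. *If $[H]_k\lesssim N_s^{2\gamma+2k}$ for $k\le2$, then $\|E_HP\|_s\lesssim_q\|P\|_s$.*
3. *If the test fields $\varphi,\vartheta$ anticommute with each other and $|\varphi|_t\le1$, then*
$$\Big\|\sum_i\vartheta_i(\mathrm D_iP)(\varphi)\Big\|\le e\,q\,N_t^\gamma\|P\|_t\,|\vartheta|_t.$$

**Proof.** Let $|\varphi|_t\le1$, $\tau=(N_s/N_t)^\gamma$ and $|w|\le\max\{1,\tau/2\}$. Then
$$|w|^2N_t^{2\gamma+2k}+\tfrac14\big(N_s^{2\gamma+2k}-N_t^{2\gamma+2k}\big)\le N_s^{2\gamma+2k}.$$
Lemma 2.2 and (4.1) therefore give $\|(E_{t,s}P)(w\varphi)\|\le N_s^\gamma\|P\|_s$. This function of $w$ vanishes at $0$, so the Schwarz lemma gains a factor $2/\tau$ at $w=1$. This proves 1.

The maximum principle for the polynomial $w\mapsto w^qP(\varphi/w)$ shows that
$$\|P(\varphi)\|\le r^qN_t^\gamma\|P\|_t\qquad\text{if }|\varphi|_t\le r\text{ and }r\ge1.$$
Together with Lemma 2.2, this gives 2.

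For 3, normalise $|\vartheta|_t=1$. The sum is the derivative of $w\mapsto P(\varphi+w\vartheta)$ at $0$. Apply Cauchy's estimate on $|w|=1/q$, with $r=1+1/q$. □

## 4.2 The flow equation

Let $\kappa=2\gamma/m$. By (3.1), $\kappa<2$ and $4\gamma+2\kappa<d$.

**Theorem 4.3.** *There is a constant $C$ such that $\|F_t^n\|_t\le C^nN_t^{2\gamma-(n-1)\kappa}$ for all $n\geq1$ and $t\ge0$, uniformly in $L$ and $\varepsilon$.*

**Proof.** Let $A_n=\sup_tN_t^{-2\gamma+(n-1)\kappa}\|F_t^n\|_t$. By Lemma 4.2(3) and (4.2),
$$\|W_s^n\|_s\lesssim nN_s^{2\gamma-d}\sum_{l=1}^{n-1}\|F_s^l\|_s\|F_s^{n-l}\|_s\le nN_s^{2\gamma-n\kappa}\sum_{l=1}^{n-1}A_lA_{n-l}.\tag{4.3}$$

*Step 1: the orders $n>m$.* Here $\mu_n=0$ and $2\gamma-n\kappa=-(n-m)\kappa<0$. Insert (4.3) in (3.6) and use Lemma 4.2(1):
$$A_n\lesssim\frac n{n-m}\sum_{l=1}^{n-1}A_lA_{n-l}\le(m+1)\sum_{l=1}^{n-1}A_lA_{n-l}.$$
This is the Catalan recursion. It gives $A_n\le C^n$ once we know that $A_1,\dots,A_m\lesssim1$. In the remaining steps $n\le m$, so all degrees are bounded.

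*Step 2: the induction for $n\le m$.* To isolate a local term that does not depend on $L$, we interpolate to a kernel of short range. On $\mathbb R^d$ set
$$\ell_t=\frac{N_t^{\kappa/2-1}}{8m},\qquad g_t^0=\chi(\cdot/\ell_t)\,g_t,\qquad g_t^z=g_t^0+z(g_t-g_t^0).$$
Since $N_t\ell_t$ grows like a power of $N_t$, the tail $g_t-g_t^0$ obeys (3.2) with an extra factor $N_t^{-2}$. As $\gamma<1$, it follows that for $|z|\le N_s^{2\gamma}$ the kernel $g_s^z$ obeys (3.2), and
$$[G_{t,s}^z]_k\lesssim N_s^{2\gamma+2k},\qquad G^z_{t,s}=\int_t^sg^z_u\,du.\tag{4.4}$$

Define $F^{n,z}$ and $W^{n,z}$ by (3.5) and (3.6), with $g^z$ in place of $g$ and with the same $\mu_n$. They are polynomials in $z$. We show by induction on $n$ that
$$\|F_t^{n,z}\|_t\lesssim N_t^{2\gamma-(n-1)\kappa}\qquad\text{for }|z|\le N_t^{2\gamma}.\tag{4.5}$$
The case $z=1$ is the required bound on $A_n$.

It suffices to find numbers $\nu_s$, independent of $L$, $t$ and $z$, such that
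$$|\nu_s|\lesssim N_s^{2\gamma-(n-1)\kappa},\qquad\Big\|F_t^{n,z}-\Big(\mu_n+\int_t^\infty\nu_s\,ds\Big)\psi\Big\|_t\lesssim N_t^{2\gamma-(n-1)\kappa}.\tag{4.6}$$
Indeed, taking the linear part does not increase $\|\cdot\|_t$, by Cauchy's estimate. So (4.6) with $L=1$, $t=0$, $z=1$, together with Definition 3.4, gives $|\mu_n+\int_0^\infty\nu_s\,ds|\lesssim1$. Since $2\gamma-(n-1)\kappa>0$, we obtain $|\mu_n+\int_t^\infty\nu_s\,ds|\lesssim N_t^{2\gamma-(n-1)\kappa}$. This gives (4.5) for every $L$.

For $n=1$, take $\nu_s=-g_s^0(0)/2$, which periodisation does not affect. By (3.5), the error in (4.6) is $\lesssim|z|\int_t^\infty N_s^{2\gamma-2}ds\lesssim N_t^{2\gamma}$.

*Step 3: reduction to a linear term.* Let $2\le n\le m$. By the induction hypothesis and the computation (4.3), $\|W_s^{n,z}\|_s\lesssim N_s^{2\gamma-n\kappa}$ for $|z|\le N_s^{2\gamma}$. By translation invariance we may work at the site $x=0$.

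Fix $t\le s$, $|z|\le N_t^{2\gamma}$ and $|\varphi|_t\le1$, and let $\tau=(N_s/N_t)^\gamma$. Consider the odd polynomial
$$f(w)=\big(E_{H(w)}W_s^{n,w^2z}\big)(w\varphi),\qquad H(w)=G_{t,s}^{w^2z}+(1-w^2)\,G_{0,t}^0.$$
We have $f(1)=(E_{G^z_{t,s}}W_s^{n,z})(\varphi)$ and $f'(0)=Q_s(\varphi)$, where $Q_s$ is the linear part of $E_{G^0_{0,s}}W_s^{n,0}$.

For $|w|\le\tau$ we have $|w\varphi|_s\le1$ and $|w^2z|\le N_s^{2\gamma}$, and (4.4) gives $[H(w)]_k\lesssim N_s^{2\gamma+2k}$. Lemma 4.2(2) now gives $\|f(w)\|\lesssim N_s^{3\gamma-n\kappa}$ on this disc, and also $\|Q_s\|_s\lesssim N_s^{2\gamma-n\kappa}$. The function $f(w)-wf'(0)$ has a triple zero at $0$. By the Schwarz lemma,
$$\|f(1)-Q_s(\varphi)\|\lesssim\tau^{-3}N_s^{3\gamma-n\kappa}=N_t^{3\gamma}N_s^{-n\kappa}.\tag{4.7}$$

*Step 4: localisation of the linear term.* By Remark 3.3, $Q_s=\sum_yq_s(y)\psi_y$ with $q_s$ scalar and even. All vertices of its graphs lie within $m\ell_s\le1/8$ of the origin, and all edges have range at most $1/8$. So periodisation plays no role, and $q_s$ does not depend on $L$.

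Put $\nu_s=\sum_yq_s(y)$. Testing on a constant field gives $|\nu_s|\lesssim\|Q_s\|_s$, which implies the first bound in (4.6). By evenness, $Q_s(\varphi)-\nu_s\varphi_0=Q_s(\tilde\varphi)$ for the test field
$$\tilde\varphi_y=\chi\Big(\frac y{2m\ell_s}\Big)\Big(\frac{\varphi_y+\varphi_{-y}}2-\varphi_0\Big).$$
Taylor's formula gives $\|\partial^\alpha\tilde\varphi_y\|\lesssim\ell_s^{2-|\alpha|}N_t^{\gamma+2}$. Since $\gamma+2\ge3\gamma$,
$$|\tilde\varphi|_s\lesssim(N_t/N_s)^{\gamma+2}N_s^\kappa\le\tau^{-3}N_s^\kappa.$$
Now use $\|Q_s(\tilde\varphi)\|\le N_s^\gamma\|Q_s\|_s|\tilde\varphi|_s$ and (4.7) to get
$$\big\|E_{G^z_{t,s}}W_s^{n,z}-\nu_s\psi\big\|_t\lesssim N_t^{2\gamma}N_s^{-(n-1)\kappa}.$$
Integration over $s\ge t$ gives the second bound in (4.6). □

For $|\lambda|\le1/(2C)$, the series $F_t=\sum_n\lambda^nF_t^n$ therefore converges, solves Polchinski's equation, and satisfies $\|F_t\|_t\lesssim|\lambda|N_t^{2\gamma}$.

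## 4.3 Global solution of the FBSDE

For $u\in\mathbb N_0$, consider the forward equation driven by the noise of the scales above $u$:
$$\Psi_t^{(u)}=X_t-X_{t\wedge u}+\int_0^tg_s*F_s(\Psi_s^{(u)})\,ds.\tag{4.8}$$

**Proposition 4.4.** *There is $\lambda_0>0$ such that the following holds for complex $|\lambda|\le\lambda_0$.*

1. *Picard iteration for (4.8) converges. With $\Psi=\Psi^{(0)}$,*
$$|\Psi_t|_t\le1,\qquad|\Psi_t-X_t|_t\lesssim|\lambda|,\qquad\sup_{t,i}\|\Psi_{t,i}^{(u)}-\Psi_{t,i}^{(u+1)}\|\lesssim N_u^\gamma.\tag{4.9}$$
*The solutions are holomorphic in any parameter on which $\lambda$ and the profiles depend holomorphically, within the given bounded set.*

2. *$\Psi$ is the only solution of (1.2). Moreover $\omega(e^{V(X_\infty)})\ne0$, and $\Psi_\infty$ has the law (1.1).*

**Proof.** We work with continuous adapted paths of test fields with values in the closed span of the odd monomials in $\xi$. Any two elements of this span anticommute. For $|\varphi|_s,|\varphi'|_s\le1$, Theorem 4.3, Lemma 4.2(3) and (4.2) give
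$$|g_s*F_s(\varphi)-g_s*F_s(\varphi')|_s\lesssim|\lambda|N_s^{4\gamma-d}|\varphi-\varphi'|_s.$$
The factor $N_s^{4\gamma-d}$ is integrable, and both $|\cdot|_t$ and $N_t^\gamma|\cdot|_t$ decrease with $t$. Also $F_s(0)=0$, and $|X_t-X_{t\wedge u}|_t\le1/2$ by (F1) and (4.1).

For small $\lambda_0$, the Picard map thus preserves the set $\{\sup_t|\Psi_t|_t\le1\}$. On this set it has Lipschitz constant $O(|\lambda|)\le1/2$, both for $\sup_t|\cdot|_t$ and for $\sup_tN_t^\gamma|\cdot|_t$. In the second norm, the noises for $u$ and $u+1$ differ by $O(N_u^\gamma)$. This proves (4.9). The iterates are holomorphic and converge uniformly, so the limit is holomorphic.

By Lemma 3.2 and Polchinski's equation, $F_t(\Psi_t)=\omega_t(F_\infty(\Psi_\infty))$. Hence $\Psi$ solves (1.2). Conversely, let $\Psi'$ solve (1.2), and put $Z_t=\omega_t(F_\infty(\Psi'_\infty))-F_t(\Psi'_t)$. Lemma 3.2 gives
$$Z_t=\int_t^\infty\omega_t\Big(\sum_i(g_s*Z_s)_i\,(\mathrm D_iF_s)(\Psi'_s)\Big)ds.$$
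The coefficients are bounded and vanish for large $s$, so $Z=0$ by Grönwall's lemma. Thus $\Psi'$ solves (4.8) with $u=0$. That equation is locally Lipschitz, so $\Psi'=\Psi$.

For $\lambda$ near $0$, Lemma 3.2 and (3.4) give $\omega(P(\Psi_\infty))=\langle P\rangle_0(0)$. In other words,
$$\omega\big(e^{V(X_\infty)}\big)\,\omega\big(P(\Psi_\infty)\big)=\omega\big(P(X_\infty)e^{V(X_\infty)}\big).$$
Both sides are holomorphic in $\lambda$, so the identity holds for $|\lambda|\le\lambda_0$. The choice $P=e^{-V}$ shows that the first factor is not zero. □

Below we apply this proposition to finitely many bounded sets of profiles, and we decrease $\lambda_0$ accordingly without comment.

## 4.4 Locality and removal of the cutoffs

Given radii $r_0<r_1<\cdots\to\infty$, let $\chi_0=\chi(\cdot/r_0)$ and $\chi_j=\chi(\cdot/r_j)-\chi(\cdot/r_{j-1})$. The *$\zeta$-deformation* of the data $(\lambda,c)$ is
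$$\lambda\mapsto\zeta\lambda,\qquad k_t\mapsto h_\zeta k_t,\qquad h_\zeta=\sum_{j\ge0}\zeta^j\chi_j,$$
with the counterterm that Definition 3.4 assigns to the deformed data. At $\zeta=1$ nothing changes.

We say that a Taylor coefficient in $\zeta$ has *order $n$* if it multiplies $\zeta^n$. The coefficient of order $j$ of the deformed $c_t$ has range $r_j/N_t$. Put
$$\rho_n=\max\{r_{j_1}+\dots+r_{j_{2n+2}}:j_1+\dots+j_{2n+2}\le n\}.$$

**Lemma 4.5.** *Suppose that the deformed profiles are bounded in $\mathcal S$ for $\zeta$ in a disc around $0$. Then the coefficient of order $n$ of $\Psi_{t,x}^{(u)}$ is an odd element of $\mathcal M(\mathbb R^+\times\mathsf B)$, where $\mathsf B\subset\mathbb T_L^d$ is the ball with centre $x$ and radius $\rho_n/N_u$. If $|x|\le L/4$ and $\rho_n/N_u<L/4$, this coefficient is the same for all tori of size $L'\ge L$.*

**Proof.** Since $F_s=O(\zeta)$, the coefficient is reached after finitely many Picard iterations. Started from $0$, the iterates vanish before the scale $u$. By Remark 3.3, the coefficient is a sum over connected graphs attached to $x$, with edges $g_s$ and legs $X_s-X_u$, all with $s\ge u$. Every vertex is $O(\zeta)$, so there are at most $n$ vertices.

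Each edge is a convolution of two kernels $c_s$, and each leg contains one. So every vertex, and every point where $\xi$ is evaluated, is joined to $x$ by at most $2n+1$ kernels of total order at most $n$. It therefore lies in $\mathsf B$.

Under the last hypothesis, $\mathsf B$ lies inside the box and has diameter less than $L/2$, while all edges and legs have range less than $L/4$. Then periodisation plays no role, and $\mu$ does not depend on $L$. □

The *dyadic deformation* is the case $r_j=2^j$, $|\zeta|\le2^d$. All derivatives of $h_\zeta$ are then $O((1+|x|)^d)$, so this deformation preserves admissibility. Moreover $\rho_n\le2^n+2n+1\le2^{n+2}$.

**Proposition 4.6.** *For any $\gamma$-admissible kernel, $L'\ge L$ and $0<\eta\le d$, the solutions on the two tori satisfy*
$$|||\Psi^L|||_{0,0}\lesssim1,\qquad|||\Psi^L-\Psi^{L'}|||_{0,\eta}\lesssim L^{-\eta}.$$

**Proof.** Let $\Phi^{u,n}$ be the coefficient of order $n$ of $\Psi^{(u)}-\Psi^{(u+1)}$ in the dyadic deformation. Note that $\Psi^{(u)}=0$ for large $u$. By (4.9) and Cauchy's estimate,
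$$\Psi=\sum_{u,n\ge0}\Phi^{u,n},\qquad\sup_{t,i}\|\Phi_{t,i}^{u,n}\|\lesssim2^{\gamma u-dn}.\tag{4.10}$$

Fix a component $\Phi$ of $\Phi_\infty^{u,n}$. By Lemma 4.5 and (F2), $\{\Phi_x,\Phi_y^*\}=0$ if $x$ and $y$ are at distance more than $2^{n+3-u}$. Hence, for $f\in L^2(\mathbb T_L^d)$,
$$\|\Phi(f)\|^2\le\|\{\Phi(f),\Phi(f)^*\}\|\lesssim2^{2(\gamma u-dn)}\,2^{(n-u)d}\,\|f\|_{L^2}^2.$$
The periodised kernel of the Littlewood–Paley block $\Delta_j$ has $L^1$ norm $\lesssim1$ and $L^2$ norm $\lesssim2^{jd/2}$. Since $0<\gamma<d/2$,
$$\|\Delta_j\Psi_\infty\|_{L^\infty}\lesssim\sum_{u,n}2^{\gamma u-dn/2}\min\{1,2^{(j-u)d/2}\}\lesssim2^{\gamma j}.$$
With (4.9), this is the first claim.

For $|x|\le L/4$, the terms of (4.10) with $2^{n+2-u}<L/4$ are the same for $L$ and $L'$. The other terms give
$$\|\Psi_{t,x}^L-\Psi_{t,x}^{L'}\|\lesssim\sum_u2^{\gamma u}(2^uL)^{-d}\lesssim L^{-d}.$$
This controls $\chi(4\cdot/L)(\Psi^L-\Psi^{L'})$ in the supremum norm. For the rest, use the first claim and $\|\varrho_\eta(1-\chi(4\cdot/L))\|_{C^1}\lesssim L^{-\eta}$. □

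Fix $\theta_0>0$ such that $\gamma+\theta_0$ satisfies (3.1) with the same $m$. The counterterm and the solution $\Psi[c]$ do not depend on which exponent is used to estimate them.

**Lemma 4.7.** *Let $c,c'$ be $\gamma$-admissible on a common lattice of mesh at most $\varepsilon$. If $k_t-k_t'=O(1\wedge\varepsilon N_t)$ in $\mathcal S$, then*
$$|||\Psi[c]-\Psi[c']|||_{\theta,0}\lesssim\varepsilon^\theta,\qquad0\le\theta\le\theta_0.$$

**Proof.** We have $1\wedge\varepsilon N_t\le(\varepsilon N_t)^{\theta_0}$. So the kernels $c+w(c'-c)$ with $|w|\le\varepsilon^{-\theta_0}$ are uniformly $(\gamma+\theta_0)$-admissible. By Proposition 4.6 for this exponent, their solutions are bounded in $|||\cdot|||_{\theta_0,0}$. They are holomorphic in $w$, so the Schwarz lemma gives the claim for $\theta=\theta_0$.

The case $\theta=0$ follows from Proposition 4.6. The intermediate cases follow by taking geometric means of the two bounds. □

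**Proof of Theorem 1.1.** By Propositions 4.4 and 4.6, it only remains to compare $\varepsilon$ and $\varepsilon'\le\varepsilon$ at fixed $L$. Let $\tilde c$ be $c^\varepsilon$ with $\phi$ replaced by $\phi(2\,\cdot)$. By (3.3) and Lemma 4.7, we can replace $c^\varepsilon$ by $\tilde c$ on the coarse lattice, and $c^{\varepsilon'}$ by $\tilde c$ on the fine lattice. Each replacement costs $O(\varepsilon^\theta)$.

For $\tilde c$, the kernel $g_s$, the noise and any solution of (1.2) contain only frequencies $|p|\le1/\varepsilon$. A product of four such functions has frequencies $|p|\le4/\varepsilon<2\pi/\varepsilon$. Its integral over either lattice therefore equals its integral over the torus.

By the observation after Definition 3.4, the two lattices have the same counterterm. They then have the same equation (1.2), and by uniqueness the same solution. □

## 4.5 Exponential decay and short-distance behaviour of correlations

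**Proof of Theorem 1.2.** The first assertions follow from Proposition 4.4(2), Theorem 1.1 and Besov duality.

*Part 1.* The limit $\Psi_\infty$ inherits the uniform bound in $B^{-\gamma}_{\infty,\infty}$. Multiplying the $f_i$ by $\chi(\cdot/r)$ and letting $r\to\infty$, we may therefore assume that they have compact support. We take $L$ so large that the distance $R$ is the same on the torus.

We first pass to an exponentially decaying kernel with the same limiting law. By (3.3) and Lemma 4.7, replacing $\phi$ by $1$ does not change the limit. The law (1.1) depends on $c$ only through $G_{0,\infty}$, so we may also rearrange the scales $t<1$. We thus use
$$\hat c_t(p)=\sigma_\varepsilon(t)\Big(\frac{|r'(t)|\,r(t)^{\beta-1}}{\Gamma(\beta)}\Big)^{1/2}e^{-r(t)(1+p^2)/2},\qquad r(t)=\begin{cases}1/(4t),&0<t<1,\\4^{-t},&t\ge1.\end{cases}$$
In position space, $c_t$ is a constant times a power of $r$ times $e^{-r/2-|x|^2/(2r)}$. For $t\ge1$ the profiles are Gaussian. For $t<1$, use $r/4+|x|^2/(4r)\ge|x|/2$ and $N_t\le2$. In both cases $|\partial^\alpha k_t(x)|\lesssim_\alpha e^{-|x|/4}$.

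Now deform with $r_j=8(j+1)$ and $|\zeta|\le2$. All derivatives of $h_\zeta$ are $O(2^{|x|/4})$, so the deformed kernels are uniformly admissible. Also $\rho_k\le8(3k+2)$. By Proposition 4.6, the holomorphic function
$$\zeta\mapsto\operatorname{Cov}_\omega\Big(\prod_{i\le l}\Psi_\infty(f_i);\prod_{i>l}\Psi_\infty(f_i)\Big)$$
is bounded by $\prod_i(C\|f_i\|_{B^\gamma_{1,1}})$. By Lemma 4.5 and (F2), its coefficient of order $k$ vanishes if $2\rho_k<R$. So it has a zero of order at least $R/48-1$. Apply the Schwarz lemma at $\zeta=1$ and remove the cutoffs.

*Part 2.* Return to $c^\varepsilon$, and suppress the components $a,b$. Let $x,y$ be at distance $R>0$ on the torus, and set
$$M_{t,x}=\psi_x+(G_{t,\infty}*F_t)_x,\qquad S_t=\omega\big((M_{t,x}M_{t,y})(\Psi_t)\big)-\omega(X_{t,x}X_{t,y}).$$
Then $S_0=0$, and $S_\infty$ is the difference between the interacting and the free two-point functions. By (3.2), Theorem 4.3 and (4.9),
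$$\|M_{t,x}(\Psi_t)-X_{t,x}\|\lesssim|\lambda|\big(N_t^\gamma+N_t^{5\gamma-d}\big)\lesssim|\lambda|N_t^\gamma.$$
Hence $|S_t|\lesssim|\lambda|N_t^{2\gamma}$, and the same bound holds throughout the dyadic deformation.

Polchinski's equation gives $(\partial_t+\mathcal L_t)M_{t,x}=0$. By (2.1) and Lemma 3.2,
$$\partial_tS_t=\sum_{i,j}(g_t)_{ij}\,\omega\big((\mathrm D_iM_{t,x}\,\mathrm D_jM_{t,y})(\Psi_t)\big)-J_{ab}\,g_t(x-y).$$
By Remark 3.3, each term of order $n$ on the right contains a chain from $x$ to $y$ of at most $n+1$ edges, all of scale at least $t$. The term therefore vanishes if $\rho_n/N_t<R$.

Thus $S_{u+1}-S_u$ has no coefficient of order $n$ when $2^{n+2-u}<R$. The Schwarz lemma on $|\zeta|\le2^d$ gives
$$|S_\infty|\le\sum_{u\ge0}|S_{u+1}-S_u|\lesssim|\lambda|\sum_{u\ge0}2^{2\gamma u}\min\{1,(2^uR)^{-d}\}\lesssim|\lambda|R^{-2\gamma}.$$
Since $2\gamma<d$, we have
$$\iint|f_x^\delta(x')f_y^\delta(y')|\,|x'-y'|^{-2\gamma}dx'dy'\lesssim_f(\delta\vee|x-y|)^{-2\gamma}.$$
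Integrate the bound on $S_\infty$ against the two test functions, for large $L$, and remove the cutoffs. □
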